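# A short proof of Yuan's theorem on the Dirichlet problem on Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan solved the Dirichlet problem for concave fully nonlinear elliptic equations with gradient terms on Hermitian manifolds, with a Laplacian bound that survives as the equation degenerates. We give a short proof of the full theorem. The estimate follows from the maximum principle and the gradient estimate for Poisson's equation. No blow-up, Liouville theorem, stability estimate or auxiliary Monge–Ampère equation is used.

## 1. Introduction

### The theorem

Let $(\bar M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$, with interior $M$ and smooth nonempty boundary. Given a smooth real $(1,1)$-form $\chi$ and a smooth $(1,0)$-form $\eta$, put
$$\mathcal Hw=\sqrt{-1}\,(\partial\bar\partial w+\partial w\wedge\bar\eta+\eta\wedge\bar\partial w),\qquad \mathfrak g[w]=\chi+\mathcal Hw .$$
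Let $\Gamma\subset\{\sum\lambda_i>0\}\subset\mathbb R^n$ be an open symmetric convex cone containing the positive orthant. Let $f\in C^\infty(\Gamma)$ be symmetric and concave, with $f_i=\partial f/\partial\lambda_i>0$.

If the eigenvalues $\lambda$ of a real $(1,1)$-form $A$ with respect to $\omega$ lie in $\Gamma$, we write $A\in\Gamma$ and $F(A)=f(\lambda)$. A function $w$ is *admissible* if $\mathfrak g[w]\in\Gamma$ on $\bar M$. We consider
$$F(\mathfrak g[u])=\psi\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M. \tag{1}$$
Let $\Gamma_\infty$ be the projection of $\Gamma$ to $\mathbb R^{n-1}$. The hypotheses are
$$\lim_{t\to\infty}f(t\lambda)=\sup_\Gamma f\quad\text{for all }\lambda\in\Gamma, \tag{2}$$
$$\text{the eigenvalues of }-\mathrm{Levi}_{\partial M}\text{ lie in }\overline{\Gamma}_\infty . \tag{3}$$
The sign convention is that a ball has positive Levi form.

**Theorem.** *Assume (2) and (3). Let $\varphi,\psi\in C^\infty(\bar M)$, with $\delta_{\psi,f}:=\inf\psi-\sup_{\partial\Gamma}f>0$, where the values of $f$ on $\partial\Gamma$ are upper limits. Suppose that an admissible $\underline u\in C^2(\bar M)$ satisfies $F(\mathfrak g[\underline u])\ge\psi$ in $M$ and $\underline u=\varphi$ on $\partial M$. Then (1) has a unique admissible solution $u\in C^\infty(\bar M)$, and*
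$$|u|+|\nabla u|+|\partial\bar\partial u|\le C. \tag{4}$$
*The constant $C$ is independent of $\delta_{\psi,f}$. Apart from the background $(\bar M,\omega,\chi,\eta,f,\Gamma)$, it depends only on:*

- *$|\underline u|_{C^2}$ and a compact subset of $\Gamma$ containing the eigenvalues of $\mathfrak g[\underline u]$;*
- *$|\varphi|_{C^3}$, $\sup|\nabla\psi|$ and a lower bound for $\sqrt{-1}\partial\bar\partial\psi$;*
- *$\partial M$ up to third order.*

*If $\partial M$ is holomorphically flat (locally $\{\operatorname{Re}z_n=0\}$ in some holomorphic coordinates), then $C$ depends on $\partial M$ only up to second order.*

This is the main theorem of Yuan [Y1, Theorem 1.1], with two small relaxations. There $\underline u\in C^{2,1}$, and the last assertion is made for constant $\varphi$.

### Previous proofs

The proof in [Y1] has five ingredients.

1. A dichotomy for the linearized operator, due to Guan and Guan–Shi–Sui [G, GSS], splits the barrier arguments into cases.
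2. The tangential-normal boundary estimate uses further eigenvalue inequalities from those papers.
3. The double normal estimate uses a quantitative lemma on the eigenvalues of bordered matrices.
4. The interior estimate follows Hou–Ma–Wu [HMW] and Székelyhidi [Sz]. It perturbs the top eigenvalue and treats several cases.
5. The gradient is bounded by blow-up and the Liouville theorem of Dinew–Kołodziej [DK] and Székelyhidi [Sz].

Collins–Picard [CP] treated the $k$-Hessian equation with arbitrary boundary, and Yuan [Y2, Y3] later relaxed the hypotheses in several directions. These works keep the blow-up scheme.

On closed manifolds with $\eta=0$, alternatives to step 5 appeared in 2026. Chu–Liu [CL] combine a modulus of continuity with the Hou–Ma–Wu estimate, for the $k$-Hessian equation on Kähler manifolds. Guo–Song [GS] bound the gradient for general concave operators by comparison with a nearby admissible function. Both rely on stability estimates and auxiliary Monge–Ampère equations. For the $k$-Hessian equation, see also Xu's Hölder estimate [X] and the second order estimate of Huang–Zhang–Zhang [HZZ], which is linear in the gradient.

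### What is new

The contribution is the proof, which removes or shortens each of the five ingredients.

1. An explicit perturbation makes any subsolution strict, so no dichotomy is needed (§2).
2. On the boundary we differentiate along a holomorphic vector field that is almost tangent and almost isometric. The barrier $|z|^2|\nabla u|^2$ absorbs the error, with no eigenvalue inequalities (§5).
3. Completing a square replaces the lemma on bordered matrices (§5).
4. One inequality, (17), replaces the case analysis of the interior estimate (§6).
5. A direct two-point maximum principle gives a Hölder bound (§3). This replaces the Liouville theorem and the stability theory.

Several ideas are borrowed. Doubling the variables to get Hölder bounds goes back to Ishii–Lions [IL]. Passing from a modulus of continuity to the gradient bound is the strategy of [CL]. Making a subsolution strict is a known device in Euclidean domains (see [J, Remark 1]), and Yuan used functions without critical points to construct admissible functions (see [Y4]). Almost tangent rotations in flat space appear in [CNS], and in complex form in [DS]. The test function in §6 is of the type introduced in [HMW].

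### Conventions and standard facts

Fix a finite holomorphic atlas, smooth up to the boundary. A *chart centred at $p$* is obtained from it by a complex affine map, so that $p=0$ and the metric satisfies $g_{i\bar j}(0)=\delta_{ij}$. All derivatives in charts are ordinary partial derivatives.

Fix a smooth function $\sigma$, positive in $M$ and zero on $\partial M$, with $\sigma+|\nabla\sigma|\ge1$. Dependence on $\partial M$ up to order $k$ means dependence on $|\sigma|_{C^k}$. The positive constants $C,c$, and those implicit in $O(\cdot)$, are *controlled*: they depend only on the data listed in the theorem.

We use the following linear algebra [CNS, A, Sz]. The Hermitian matrices in $\Gamma$ form an open convex cone, stable under adding nonnegative matrices, on which $F$ is smooth and concave. At a diagonal matrix with entries $\lambda_1\ge\dots\ge\lambda_n$, one has $f_1\le\dots\le f_n$ and $F'(X)=\sum f_iX_{ii}$. Moreover, for every complex matrix $X$,
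$$F''(X,X^*)=\sum_{i,j} f_{ij}X_{ii}\overline{X_{jj}}+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|X_{ij}|^2 . \tag{5}$$
The quotients are read as limits when $\lambda_i=\lambda_j$. The first sum and each quotient are nonpositive.

As in the earlier proofs, the Evans–Krylov and Schauder estimates are used to pass from (4) to existence. In §§2–6, $u$ is a smooth admissible solution of (1) and $\mathfrak g=\mathfrak g[u]$. In a unitary frame diagonalizing $\mathfrak g$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, put
$$Lw=\sum f_i(\mathcal Hw)_{i\bar i},\qquad \|\partial w\|^2=\sum f_i|w_i|^2,\qquad \mathcal F=1+\sum f_i .$$
The operator $L$ is elliptic and has no zeroth order term.

## 2. The subsolution can be made strict

**Lemma 1.** *After changing $\underline u$, keeping its boundary values and a controlled $C^2$ norm, there is a controlled $\varepsilon>0$ with*
$$\mathfrak g[\underline u]-\varepsilon\omega\in\Gamma,\qquad F(\mathfrak g[\underline u]-\varepsilon\omega)\ge\psi+\varepsilon . \tag{6}$$
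*The function $v=u-\underline u$ then satisfies*
$$Lv\le-\varepsilon\mathcal F,\qquad 0\le v\le C\sigma . \tag{7}$$

*Proof.* Let $\mathcal Pw$ stand for either $F'(\mathfrak g[\underline u])(\mathcal Hw)$ or $\operatorname{tr}_\omega\mathcal Hw$. Both operators have controlled coefficients and ellipticity.

Fix a smooth $\gamma\ge0$ without critical points on $\bar M$. To obtain one, take a Morse function on the double of $\bar M$ and move its finitely many critical points out of $\bar M$ by a diffeomorphism. For large $N$, the function $b=e^{N\gamma}-\max e^{N\gamma}-1$ satisfies $b\le-1$ and $\mathcal Pb\ge1$. Put $h=b(1-e^{-t\sigma})$. For $t\ge1$,
$$\mathcal Ph\ge1+e^{-t\sigma}\big(ct^2|\nabla\sigma|^2-Ct\big).$$
At every point $\sigma\ge\frac12$ or $|\nabla\sigma|\ge\frac12$. Hence $\mathcal Ph\ge\frac12$ for a large controlled $t$.

For small $s>0$, the function $\underline u+sh$ is admissible and
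$$F(\mathfrak g[\underline u+sh])\ge\psi+s/2-Cs^2 .$$
Fix a small $s$ and replace $\underline u$ by $\underline u+sh$. Then (6) holds for small $\varepsilon$.

By concavity,
$$\varepsilon\le F(\mathfrak g[\underline u]-\varepsilon\omega)-F(\mathfrak g)\le-Lv-\varepsilon\sum f_i .$$
So $Lv\le-\varepsilon\mathcal F$, and the maximum principle gives $v\ge0$. Since $\operatorname{tr}_\omega\mathfrak g>0$, we have $\operatorname{tr}_\omega\mathcal H(v+Ch)>0$ for large $C$. Hence $v\le-Ch\le C\sigma$. ∎

In particular $|u|\le C$ on $\bar M$ and $|\nabla u|\le C$ on $\partial M$.

## 3. The Hölder estimate

Extend the Riemannian metric smoothly to the double of $\bar M$, and let $d$ be its distance function. On $\bar M$ it is comparable to the intrinsic distance.

**Proposition 2.** *There is a controlled $\alpha\in(0,1)$ such that $|u(x)-u(y)|\le C\,d(x,y)^\alpha$ on $\bar M$.*

The reason is that the main errors caused by the geometry carry a factor $\alpha$, while the gain from (7) does not.

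*Proof.* Until $\alpha$ is chosen, constants are independent of it. By (7), the weight $\theta=2-e^{-v}\in[1,2]$ satisfies
$$L\theta=e^{-v}(Lv-\|\partial v\|^2)\le-c\mathcal F-\|\partial\theta\|^2 .$$
We must bound
$$m=\sup_{x\ne y}\frac{u(x)-u(y)}{\theta(y)\,d(x,y)^\alpha}.$$
Assume $m>0$. Since $u$ is smooth and $\alpha<1$, the supremum is attained at a pair $(x_0,y_0)$ with $r=d(x_0,y_0)>0$. If either point lies on $\partial M$, or if $r$ exceeds a small controlled constant, then (7) gives $u(x_0)-u(y_0)\le Cr$, and so $m\le C$.

Otherwise both points are interior points of a chart centred at $y_0$. Choose a complex matrix $P=I+O(r)$ whose columns form a unitary frame at $x_0$. Put
$$\tau(z)=x_0+Pz,\qquad s(z)=d(\tau(z),z)^\alpha .$$
In real coordinates, Taylor's formula gives $d(x,y)^2=\sum q_{ab}(x,y)(x-y)_a(x-y)_b$ with smooth $q_{ab}$. The affine map $\tau(z)-z$ and its derivative are $O(r)$. So the first two derivatives of $d(\tau(z),z)^2$ at $0$ are $O(r^2)$, and those of its logarithm are $O(1)$. Therefore
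$$s(0)=r^\alpha,\qquad|\nabla s(0)|+|\nabla^2s(0)|\le C\alpha r^\alpha . \tag{8}$$

The function $u\circ\tau-u-m\theta s$ has a local maximum at $0$. At that point, (8) gives
$$L(u\circ\tau-u)\le mr^\alpha\big(L\theta+C\alpha\sqrt{\mathcal F}\,\|\partial\theta\|+C\alpha\mathcal F\big)\le mr^\alpha(C\alpha-c)\mathcal F .$$
Maximality in $x$ alone gives $|\nabla u(x_0)|\le C\alpha mr^{\alpha-1}$.

Since $\tau$ is holomorphic, $\tau^*$ commutes with $\partial$ and $\bar\partial$. Also $\tau^*\chi-\chi$ and $\tau^*\eta-\eta$ are $O(r)$ at $0$. Thus, at $0$,
$$\tau^*\mathfrak g-\mathfrak g=\mathcal H(u\circ\tau-u)+O(r+\alpha mr^\alpha).$$
By the choice of $P$, the form $\tau^*\mathfrak g$ at $0$ has the same eigenvalues as $\mathfrak g$ at $x_0$. Concavity now gives
$$-Cr\le\psi(x_0)-\psi(y_0)\le F'(\mathfrak g)(\tau^*\mathfrak g-\mathfrak g)\le\big(mr^\alpha(C\alpha-c)+Cr\big)\mathcal F .$$
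Fix $\alpha$ with $C\alpha\le c/2$. Since $\mathcal F\ge1$, we get $m\le Cr^{1-\alpha}\le C$. ∎

## 4. Differentiating the equation once

Fix finitely many smooth real vector fields $T_a$ that span every tangent space of $\bar M$. Put
$$W=\sum_a(T_au)^2,\qquad K=1+\max_{\bar M}W,\qquad E=K\mathcal F+\sum_a\|\partial (T_au)\|^2 .$$
Then $W$ is comparable to $|\nabla u|^2$. Coordinate fields are smooth combinations of the $T_a$. So at the centre of a chart diagonalizing $\mathfrak g$,
$$\sum_{i,k}f_i\big(|u_{ik}|^2+|u_{i\bar k}|^2\big)+\sum_if_i\lambda_i^2\le CE. \tag{9}$$

**Lemma 3.** *Let $T$ be the real part of a local holomorphic vector field with controlled $C^1$ norm, and let $\mathcal L_T$ be the Lie derivative. Then*
$$|L(Tu)|\le C\sqrt K\,\mathcal F+C\,|\mathcal L_T\omega|\sqrt{E\mathcal F}. \tag{10}$$
*Moreover,*
$$LW\ge E-CK\mathcal F,\qquad\|\partial W\|^2\le4KE. \tag{11}$$

*Proof.* Pull the equation back by the flow of $T$ and differentiate:
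$$T\psi=\sum f_i\big((\mathcal L_T\mathfrak g)_{i\bar i}-\lambda_i(\mathcal L_T\omega)_{i\bar i}\big).$$
Since $\mathcal L_T$ commutes with $\partial$ and $\bar\partial$, we have $\mathcal L_T\mathfrak g=\mathcal H(Tu)+O(\sqrt K)$. By (9), $\sum f_i|\lambda_i|\le C\sqrt{E\mathcal F}$. This proves (10).

Each $T_a$ is locally a smooth combination of real coordinate fields, to which (10) applies. The product rule and (9) then give $|L(T_au)|\le C\sqrt{E\mathcal F}$. Hence
$$LW=2(E-K\mathcal F)+2\sum_a T_au\;L(T_au)\ge2E-2K\mathcal F-C\sqrt{KE\mathcal F}\ge E-CK\mathcal F .$$
The bound on $\|\partial W\|$ is the Cauchy–Schwarz inequality. ∎

## 5. The boundary estimate

**Proposition 4.** *On $\partial M$ we have $\lambda_1\le CK$.*

*Proof.* Take a chart centred at a boundary point in which
$$M=\{x_n>\rho(q)\},\qquad z=(z',x_n+\sqrt{-1}y_n),\qquad q=(z',y_n),$$
with $\rho(0)=0$ and $d\rho(0)=0$. The indices $\mu,\nu$ run from $1$ to $n-1$. By Taylor's theorem, $\rho_\mu=\partial\rho/\partial z_\mu$ satisfies
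$$\rho_\mu(q)=d\rho_\mu(0)\,q+O(|q|^2). \tag{12}$$
*This is the only use of third derivatives of $\partial M$ in the proof of (4).*

**Tangential derivatives.** Differentiating $v|_{\partial M}=0$ twice and using (7) gives
$$D_q^2v(0)=-v_{x_n}(0)\,D_q^2\rho(0),\qquad0\le v_{x_n}(0)\le C. \tag{13}$$

**Mixed derivatives.** Identify real vectors with elements of $\mathbb C^n$, and let $\xi\in\mathbb C^{n-1}\times\{0\}$ be a unit vector. We choose a bounded complex matrix $B$ so that the real vector field $T(z)=\xi+Bz$ satisfies
$$T(x_n-\rho)=O(|z|^2)\ \text{ on }\partial M,\qquad\mathcal L_T\omega=O(|z|).$$
We have $T(x_n-\rho)=\operatorname{Re}(Bz)_n-\partial_\xi\rho+O(|z|^2)$, and $x_n=O(|z|^2)$ on $\partial M$. By (12), the first condition holds if $\operatorname{Re}(Bz)_n$ agrees on $\{x_n=0\}$ with the linear part of $\partial_\xi\rho$. This prescribes only $B_{n\mu}$ and $\operatorname{Im}B_{nn}$. The second condition reads
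$$\partial_\xi g_{i\bar j}(0)+B_{ji}+\overline{B_{ij}}=0 .$$
It is met by choosing the remaining entries $B_{\mu n}$, $B_{\mu\nu}$ and $\operatorname{Re}B_{nn}$.

Let $w=T(u-\varphi)$ on $\Omega=M\cap\{|z|<r_0\}$, with $r_0$ small and controlled. Then $|w|\le C\sqrt K$. On $\partial M$, the differential $d(u-\varphi)$ is a bounded multiple of $d(x_n-\rho)$, so $|w|\le C|z|^2$ there. Hence the two functions
$$\Theta_\pm=\pm\frac{w}{\sqrt K}+\frac{|z|^2W}{K}$$
satisfy $\Theta_\pm\le A_1|z|^2$ on $\partial\Omega$, for a controlled $A_1$. By (10), (11) and the product rule,
$$L\Theta_\pm\ge\frac{|z|^2E}{K}-C|z|\sqrt{\frac{E\mathcal F}{K}}-C\mathcal F\ge-C\mathcal F .$$
By (7), $L(\Theta_\pm-A_1|z|^2-A_2v)>0$ for a large controlled $A_2$. The maximum principle gives $\Theta_\pm\le A_1|z|^2+A_2v$ on $\bar\Omega$, with equality at $0$.

Differentiating in $x_n$ gives $|w_{x_n}(0)|\le C\sqrt K$, and so $|\partial_{x_n}\partial_\xi v(0)|\le C\sqrt K$. Together with (13), this yields
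$$|(\mathcal Hv)_{\mu\bar n}(0)|\le C\sqrt K .$$

**The double normal derivative.** First,
$$F(A+N)\ge F(A)\qquad\text{for all }A,N\in\Gamma .$$
Indeed, for $X\in\Gamma$, concavity gives $F(tN)\le F(X)+F'(X)(tN-X)$. Dividing by $t\to\infty$ and using (2), we get $F'(X)(N)\ge0$.

Now take $N=\mathcal Hv+\varepsilon\omega$ at $0$, so that $\mathfrak g=(\mathfrak g[\underline u]-\varepsilon\omega)+N$. By (6) and $F(\mathfrak g)=\psi$, we must have $N\notin\Gamma$.

Since $v_\mu(0)=0$, (13) shows that the tangential block of $\mathcal Hv$ is $S=-v_{x_n}(0)\,(\rho_{\mu\bar\nu}(0))$. This is a bounded nonnegative multiple of $-\mathrm{Levi}_{\partial M}$. By (3), $S$ lies in the compact set of Hermitian matrices with norm at most $C$ and eigenvalues in $\overline\Gamma_\infty$. For every matrix $S$ in this set, $S+\frac\varepsilon2I$ has eigenvalues in $\Gamma_\infty$. As $\Gamma$ is open, compactness gives one controlled $R$ such that $\operatorname{diag}(S+\frac\varepsilon2I,R)\in\Gamma$ for all of them.

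Completing the square gives
$$N\ge\operatorname{diag}\Big(S+\tfrac\varepsilon2I,\ N_{n\bar n}-\tfrac2\varepsilon\sum_\mu|N_{\mu\bar n}|^2\Big).$$
Since $N\notin\Gamma$, it follows that $N_{n\bar n}\le R+\frac2\varepsilon\sum|N_{\mu\bar n}|^2\le CK$. With the bounds on the other entries, this proves $\lambda_1\le CK$. ∎

## 6. The interior estimate

**Proposition 5.** *On $\bar M$ we have $|\partial\bar\partial u|\le CK$.*

*Proof.* Since $\sum\lambda_i>0$, we have $\lambda_1>0$ and $|\lambda_i|\le(n-1)\lambda_1$. So it suffices to bound $\lambda_1$. Put
$$\Phi=\frac{aW}{K}+\Psi,\qquad\Psi=e^{A(\max v-v)}\ge1,\qquad a=\frac1{32n}.$$
The controlled constant $A>0$ is chosen at the end, and until then constants are independent of it.

As $\Phi$ is bounded, it is enough to prove $\lambda_1\le CK$ at a maximum point of $\log\lambda_1+\Phi$. By Proposition 4 we may assume that this point is interior. We may also assume $\lambda_1\ge K$ there, so that $u_i$ and $u_{i\bar j}$ are $O(\lambda_1)$.

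Take a chart centred at this point with $\mathfrak g_{i\bar j}(0)=\lambda_i\delta_{ij}$. We can also arrange that $\partial_1g_{i\bar j}(0)=0$ for all $i,j$. To do so, substitute $z_j+\frac12\sum c^j_{kl}z_kz_l$ for $z_j$, where $c^j_{1l}=c^j_{l1}=-\partial_1g_{l\bar j}(0)$ and the other coefficients vanish. All computations below are at $0$, and commas denote partial derivatives.

**Exchanging indices.** Differentiating $\mathfrak g_{i\bar j}=\chi_{i\bar j}+u_{i\bar j}+u_i\bar\eta_j+\eta_iu_{\bar j}$ gives
$$\mathfrak g_{i\bar j,k}=u_{i\bar jk}+u_{ik}\bar\eta_j+O(\lambda_1),$$
$$\mathfrak g_{i\bar i,k\bar k}=u_{i\bar ik\bar k}+2\operatorname{Re}(\bar\eta_i\,\mathfrak g_{k\bar k,i})+O(\lambda_1+|u_{ik}|).$$
Partial derivatives commute, so
$$\mathfrak g_{i\bar1,1}=\mathfrak g_{1\bar1,i}+O(\lambda_1), \tag{14}$$
$$\mathfrak g_{1\bar1,i\bar i}=\mathfrak g_{i\bar i,1\bar1}+2\operatorname{Re}(\bar\eta_1\mathfrak g_{i\bar i,1}-\bar\eta_i\mathfrak g_{1\bar1,i})+O(\lambda_1+|u_{1i}|). \tag{15}$$

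**Differentiating the equation.** Along the $z_1$-axis the metric is $\delta_{ij}+O(|z_1|^2)$. Differentiating (1) once gives $\sum f_i\mathfrak g_{i\bar i,1}=\psi_1$.

Now apply $\partial_1\partial_{\bar1}$ to (1), and keep only the terms of the last sum in (5) with $j=1$. If $\lambda_i<\lambda_1$, then $\frac1{\lambda_1-\lambda_i}\ge\frac{\lambda_1+\lambda_i}{\lambda_1^2}$. If $\lambda_i=\lambda_1$, then $f_i=f_1$. Since $\psi_{1\bar1}\ge-C$, we obtain
$$\sum f_i\mathfrak g_{i\bar i,1\bar1}\ge\sum(f_i-f_1)\frac{\lambda_1+\lambda_i}{\lambda_1^2}|\mathfrak g_{i\bar1,1}|^2-C\lambda_1\mathcal F . \tag{16}$$

**The maximum principle.** We have $\mathfrak g_{1\bar1}/g_{1\bar1}\le\lambda_1$, with equality at $0$. So the $C^2$ function $\log(\mathfrak g_{1\bar1}/g_{1\bar1})+\Phi$ has a local maximum at $0$. By the first derivative test and (14), both $\mathfrak g_{1\bar1,i}/\lambda_1$ and $\mathfrak g_{i\bar1,1}/\lambda_1$ equal $-\Phi_i+O(1)$. The second derivative test gives
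$$0\ge\sum f_i\Big(\frac{\mathfrak g_{1\bar1,i\bar i}}{\lambda_1}-\frac{|\mathfrak g_{1\bar1,i}|^2}{\lambda_1^2}+\Phi_{i\bar i}\Big)-C\mathcal F .$$
Insert (15) and (16). The coefficient of $|\Phi_i|^2$ becomes
$$(f_i-f_1)\Big(1+\frac{\lambda_i}{\lambda_1}\Big)-f_i\ge-\kappa_i,\qquad\text{where }\ \kappa_i:=f_1+f_i\frac{|\lambda_i|}{\lambda_1}\le nf_i .$$
The terms containing $\bar\eta_1\mathfrak g_{i\bar i,1}$ sum to $2\operatorname{Re}(\bar\eta_1\psi_1)/\lambda_1=O(1)$. The other errors, including $L\Phi-\sum f_i\Phi_{i\bar i}$, are bounded by $C\mathcal F+C\sum f_i(|\Phi_i|+|u_{1i}|/\lambda_1)$. Using (9) and $\lambda_1\ge K$, we conclude that
$$L\Phi\le\sum\kappa_i|\Phi_i|^2+C\sqrt{\mathcal F}\Big(\|\partial\Phi\|+\sqrt{E/K}\Big)+C\mathcal F . \tag{17}$$

**Conclusion.** By (7) and (11),
$$L\Phi\ge\frac{aE}{K}+A^2\Psi\|\partial v\|^2+(\varepsilon A\Psi-C)\mathcal F .$$
We have $\Phi_i=aW_i/K-A\Psi v_i$. By (11) and Young's inequality, the last two terms of (17) total at most
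$$\frac{aE}{4K}+\frac12A^2\Psi\|\partial v\|^2+C\Psi\mathcal F .$$
For the first term of (17), note that $|v_i|^2\le CK$ and
$$2\Psi\kappa_i\le\frac{f_i}2+2\Psi^2\frac{\kappa_i^2}{f_i},\qquad\frac{\kappa_i^2}{f_i}\le\frac{2(f_1\lambda_1^2+f_i\lambda_i^2)}{\lambda_1^2}\le\frac{CE}{\lambda_1^2}.$$
Therefore
$$\sum\kappa_i|\Phi_i|^2\le\frac{8na^2E}{K}+2A^2\Psi^2\sum\kappa_i|v_i|^2\le\frac{aE}{4K}+\frac12A^2\Psi\|\partial v\|^2+CA^2\Psi^3\frac{KE}{\lambda_1^2}.$$
Substituting these three bounds in (17) leaves
$$\frac{aE}{2K}+(\varepsilon A-C)\Psi\mathcal F\le CA^2\Psi^3\frac{KE}{\lambda_1^2}.$$
Take $A=C/\varepsilon$ and divide by $E>0$. This gives $\lambda_1\le CK$. ∎

## 7. Proof of the theorem

**The estimate (4).** Take a chart centred at $p\in M$. By Proposition 5, the Euclidean Laplacian of $v$ is $O(K)$. On a coordinate ball $B_r\subset M$ about $p$, the gradient estimate for Poisson's equation [GT, Theorem 3.9] gives
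$$|\nabla v(p)|\le C\big(r^{-1}\operatorname{osc}_{B_r}v+rK\big).$$
Let $\delta>0$ be small. If the ball of radius $r=\delta K^{-1/2}$ lies in $M$, use it. Then $\operatorname{osc}_{B_r}v\le Cr^\alpha$ by Proposition 2. Otherwise use the largest ball about $p$ that lies in $M$. It touches $\partial M$, so $\operatorname{osc}_{B_r}v\le Cr$ by (7). Taking the supremum over $p$,
$$\sqrt K\le C+C\delta^{\alpha-1}K^{(1-\alpha)/2}+C\delta\sqrt K .$$
Fix $\delta$ with $C\delta\le\frac12$. Then $K\le C$, and Proposition 5 gives (4). We have not used $\delta_{\psi,f}$.

**Uniqueness.** The difference of two admissible solutions vanishes on $\partial M$ and solves a linear elliptic equation without zeroth order term. So it is zero.

**Existence.** The construction of (6) does not involve $u$, so we may take $\underline u$ strict. We may then take it smooth: approximate $\underline u-\varphi$ in $C^2$ by smooth functions, and subtract $C^2$-small smooth extensions of their boundary values.

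Consider (1) with right-hand side
$$\psi_t=t\psi+(1-t)F(\mathfrak g[\underline u])\ge\psi,\qquad0\le t\le1 .$$
The function $\underline u$ is a subsolution for every $t$ and a solution for $t=0$. The set of $t$ for which a smooth admissible solution exists is open, by Schauder theory and the implicit function theorem.

For closedness, note that (4) holds uniformly in $t$. As $\delta_{\psi,f}>0$, the matrices of $\mathfrak g[u]$ in unitary frames stay in a fixed compact set $\mathcal K\subset\Gamma$. By concavity, in a smooth local unitary frame the equation reads
$$\min_{X\in\mathcal K}\big\{F(X)+F'(X)(\mathfrak g[u]-X)\big\}=\psi_t .$$
This is a Bellman equation. Its linear operators are uniformly elliptic as real operators, and their coefficients are uniformly smooth.

The Evans–Krylov theorem up to the boundary [K, Sa] states that classical solutions of such an equation, with smooth boundary and boundary values, are bounded in $C^{2,\beta}$ for some $\beta>0$ in terms of these data and $\sup|u|$. Schauder estimates then bound all higher derivatives. So the set of $t$ is closed, and (1) is solvable.

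Applying (4) to this solution, with the original subsolution, gives the stated dependence of $C$. Only the assertion about flat boundaries remains.

## 8. Holomorphically flat boundaries

In a flattening chart $\rho=0$, so (12) is trivial. This finishes the proof if those charts are counted among the background data, as in [Y1]. The next lemma shows that they need not be.

**Lemma 6.** *If $\partial M$ is holomorphically flat, then (12) holds with a constant, and on a neighbourhood, controlled by the $C^2$ norm of $\rho$.*

*Proof.* The boundary is smoothly foliated by complex hypersurfaces. Write $y=y_n$. A leaf is locally a holomorphic graph $z_n=\zeta(z')$ with $\operatorname{Re}\zeta=\rho(z',\operatorname{Im}\zeta)$. Differentiating in $z_\mu$ gives
$$2\rho_\mu=(1+\sqrt{-1}\rho_y)\,\zeta_\mu . \tag{18}$$
Along rays from $z'=0$, this is an ordinary differential equation for $\operatorname{Im}\zeta$ whose right-hand side is controlled in $C^1$. So the leaves with $\operatorname{Im}\zeta(0)=t$ are graphs $\zeta(z',t)$ for $|z'|,|t|<r$, with $r$ controlled. Gronwall's inequality gives $C^{-1}\le\operatorname{Im}\zeta_t\le C$.

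Differentiating in $t$ gives $\zeta_t=(\rho_y+\sqrt{-1})\operatorname{Im}\zeta_t$. Hence
$$\operatorname{Im}(\zeta_{tt}/\zeta_t)=\partial_t\arg(\rho_y+\sqrt{-1})=O(1).$$
The function $\zeta_{tt}/\zeta_t$ is holomorphic in $z'$. It is bounded at $z'=0$, where $\zeta=\rho(0,t)+\sqrt{-1}\,t$. Since its imaginary part is bounded, it is bounded on $|z'|<r/2$.

Thus $\zeta,\zeta_t,\zeta_{tt}$ are bounded there. By Cauchy's estimates, $\zeta$ and $\zeta_\mu$ are bounded in $C^2$ as functions of $(z',t)$ for $|z'|<r/4$. The map $(z',t)\mapsto q=(z',\operatorname{Im}\zeta)$ therefore has a $C^2$-bounded inverse on a controlled neighbourhood of $0$. So $\zeta_\mu$ is bounded in $C^2$ as a function of $q$. It vanishes at $q=0$, and $\rho_y=O(|q|)$. Now (18) gives (12). ∎

This completes the proof of the theorem.

## References

- [A] B. Andrews, Contraction of convex hypersurfaces in Euclidean space, *Calc. Var. PDE* 2 (1994).
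- [CNS] L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, *Acta Math.* 155 (1985).
- [CL] J. Chu, Y. Liu, Alternative proof of the gradient estimate for complex Hessian equations, arXiv:2609.33091.
- [CP] T. Collins, S. Picard, The Dirichlet problem for the $k$-Hessian equation on a complex manifold, *Amer. J. Math.* 144 (2022).
- [DK] S. Dinew, S. Kołodziej, Liouville and Calabi–Yau type theorems for complex Hessian equations, *Amer. J. Math.* 139 (2017).
- [DS] S. Dinew, M. Sroka, A priori estimates for the complex Monge–Ampère equation after Krylov, arXiv:2507.21729.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [G] B. Guan, Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds, *Duke Math. J.* 163 (2014).
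- [GSS] B. Guan, S. Shi, Z. Sui, On estimates for fully nonlinear parabolic equations on Riemannian manifolds, *Anal. PDE* 8 (2015).
- [GS] B. Guo, J. Song, Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds, arXiv:2609.39726.
- [HMW] Z. Hou, X.-N. Ma, D. Wu, A second order estimate for complex Hessian equations on a compact Kähler manifold, *Math. Res. Lett.* 17 (2010).
- [HZZ] L. Huang, J. Zhang, X. Zhang, A second-order estimate linear in the gradient for complex Hessian equations, arXiv:2611.11176.
- [IL] H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990).
- [J] Y. Jiao, Second order estimates for augment Hessian equations of parabolic type on Riemannian manifolds, arXiv:2108.05527.
- [K] N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, *Izv. Akad. Nauk SSSR Ser. Mat.* 47 (1983).
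- [Sa] M. V. Safonov, Classical solution of second-order nonlinear elliptic equations, *Izv. Akad. Nauk SSSR Ser. Mat.* 52 (1988).
- [Sz] G. Székelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds, *J. Differential Geom.* 109 (2018).
- [X] Xu, Regularization and Hölder continuity for complex Hessian equations on Hermitian manifolds, arXiv:2608.15552.
- [Y1] R. Yuan, Regularity of fully non-linear elliptic equations on Hermitian manifolds. II, arXiv:2001.09238.
- [Y2] R. Yuan, On the regularity of Dirichlet problem for fully non-linear elliptic equations on Hermitian manifolds, arXiv:2203.04898.
- [Y3] R. Yuan, Fully non-linear elliptic equations on complex manifolds, arXiv:2404.12350.
- [Y4] R. Yuan, On a continuity method for Dirichlet problem of Hessian equations, arXiv:2606.12193.
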